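\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{comments}{Comment}

\newcommand{\En}{\mathcal{E}}
\newcommand{\pf}{\noindent\textbf{Proof:} }
\newcommand{\epf}{\hfill$\blacksquare$\medskip}

\begin{document}

\title{Must you fall into a McVittie black hole?\\ Can you get away?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
That depends on the background. Nolan proved that a timelike geodesic of an expanding McVittie spacetime which starts inside $r=3m$, moving inwards, reaches the black hole horizon in finite proper time. We classify the futures of \emph{all} timelike geodesics of these spacetimes, without assuming an equation of state. Each geodesic is captured by the black hole, or approaches bound Schwarzschild(-de Sitter) motion, or escapes to infinity. Unbounded oscillations do not occur, and capture is equivalent to future incompleteness. Escaping geodesics exist if and only if an explicit integral of the scale factor converges. When $\Lambda=0$ and the background pressure and density satisfy $0\le P_0\le\mu_0$ at late times, the integral diverges. No freely falling observer then escapes, and every one with angular momentum $\ell\le2\sqrt3\,m$ falls into the black hole, whatever the initial position and radial velocity. The constant $2\sqrt3$ and the range of pressures are both sharp.
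\end{abstract}

\section{Introduction}

McVittie's solution \cite{mcvittie} places a mass $m$ in a Friedmann-Lema\^itre-Robertson-Walker (FLRW) universe. Its reading as a black hole rests on the radial null geodesics. When the background is spatially flat and expanding, ingoing light rays arrive at a boundary $\{t=+\infty,\ r=r_-\}$ at finite affine distance \cite{kaloper,lake,nolan14,nolan17}. The causal structure of this boundary depends on how quickly the Hubble function settles down \cite{dasilva}. So does its differentiability, as Li has recently shown for $\Lambda>0$ \cite{li}.

Much less is known about massive particles. Their motion has been studied in Newtonian and perturbative approximations (see the review \cite{carrera}) and by numerical integration \cite{perez}. In a Newtonian model, Price and Romano \cite{price} described an ``all or nothing'' behaviour: an orbit either stays bounded or joins the expansion. For the exact spacetime, the closest results are two theorems of Nolan. The first gives bound orbits that tend to circular orbits of the limiting Schwarzschild or Schwarzschild-de Sitter spacetime \cite{nolan14}. The second, which is the main result of \cite{nolan25}, shows that an observer who is already inside $r=3m$ and moving inwards reaches the horizon in finite proper time. Each concerns a special family of geodesics. To our knowledge the fate of a general geodesic has remained open, as has the question of whether a distant observer can always stay out of the black hole.

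We prove the following for the whole class of spacetimes considered in \cite{nolan25}.
\begin{enumerate}
\item[(i)] A timelike geodesic reaches the horizon if and only if it is future incomplete, and if and only if $\liminf r\le 3m$ (Theorem \ref{thm:capture}).
\item[(ii)] Every other timelike geodesic either has $r\to+\infty$, or stays bounded and approaches bound Schwarzschild(-de Sitter) motion (Theorem \ref{thm:class}).
\item[(iii)] Geodesics with $r\to+\infty$ exist if and only if the integral (\ref{eq:I}) is finite. This integral involves only the scale factor (Theorem \ref{thm:escape}).
\end{enumerate}
For dust, radiation and stiff backgrounds with $\Lambda=0$, the integral is infinite. In these spacetimes the conclusion of Nolan's capture theorem holds with \emph{no} condition on the initial position or radial velocity, provided that $\ell\le2\sqrt3\,m$ (Theorem \ref{thm:all}).

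After fixing the setting below, we treat capture in Section 2, the remaining geodesics in Section 3, and escape in Section 4. Section 5 combines these results. Units are geometrical. A prime denotes the derivative of a function with respect to its argument, and an overdot the derivative with respect to proper time $s$. The letters $c$ and $C$ stand for positive constants that may change from line to line.

\subsection{Expanding McVittie spacetimes}

On $\{t>0,\ r>2m\}\times\mathbf S^2$, with $m>0$, the line element is
\begin{equation}\label{eq:metric}
ds^2=-f\,dt^2+\left(\frac{dr}{N}-rH(t)\,dt\right)^2+r^2d\Omega^2 .
\end{equation}
We use the abbreviations
\begin{equation}
x=\frac mr,\qquad f=1-2x,\qquad N=f^{1/2},\qquad \alpha=f-r^2H^2 .
\end{equation}
Here $H=a'/a$, where $a$ is the scale factor of the background. The background density and pressure are
\begin{equation}\label{eq:matter}
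8\pi\mu_0=3H^2-\Lambda,\qquad 8\pi P_0=-2H'-3H^2+\Lambda .
\end{equation}
Throughout the paper we assume that $H\in C^2(0,+\infty)$ and that
\begin{equation}\label{eq:hyp}
H>0,\quad H'<0,\quad \lim_{t\to+\infty}H=H_0=\sqrt{\Lambda/3}\in\Big[0,\frac{1}{3\sqrt3\,m}\Big),\quad \lim_{t\to+\infty}a=+\infty .
\end{equation}
These conditions are among those imposed in \cite{nolan25}. The further conditions of that paper, namely $H'\to0$ and a Big Bang at $t=0$, will not be needed. The horizon radius $r_-\in[2m,3m)$ is the smallest positive zero of $f-r^2H_0^2$.

By a \emph{geodesic} we mean a future-directed, future-inextendible timelike geodesic, followed from some initial event. Its conserved angular momentum per unit mass is $\ell\ge0$. We call a geodesic
\begin{itemize}
\item \emph{captured} if $(t,r)\to(+\infty,r_-)$ in finite proper time;
\item \emph{bound} if $3m<\liminf r\le\limsup r<+\infty$;
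\item \emph{escaping} if $r\to+\infty$.
\end{itemize}
All limits are taken at the future end. In this language, the result that we extend reads as follows. We do not use it in our proofs.

\begin{proposition}[Nolan \cite{nolan25}, Theorem 2.1]\label{prop:nolan}
Under the assumptions of \cite{nolan25}, a geodesic with $r<3m$, $\dot r<0$ and $\alpha>0$ at its initial event is captured. \hfill$\blacksquare$
\end{proposition}

\section{Falling in: necessary and sufficient conditions}

We start from the geodesic equations in the form given in \cite{nolan14,nolan25}:
\begin{align}
\ddot t&=-(1-3x)\frac HN\dot t^2-\frac{2m}{r^2f}\dot t\dot r+\frac HN,\label{eq:tdd}\\
\ddot r&=rNH'\dot t^2+rH^2-F(r),\qquad F(r)=\frac m{r^2}-(1-3x)\frac{\ell^2}{r^3}.\label{eq:rdd}
\end{align}
Note that $2F=W'$, where $W(r)=f(1+\ell^2/r^2)$ is the Schwarzschild effective potential. Define
\begin{equation}
\Gamma=N\dot t,\qquad p=\frac{\dot r}N-rH\dot t,\qquad G=rp,\qquad E=N\Gamma,\qquad \En=E+HG .
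\end{equation}
Thus $\Gamma$ and $p$ are the Lorentz factor and the radial momentum relative to the fluid, and $\En$ is the energy associated with $\partial_t$. The normalisation of the tangent vector is
\begin{equation}\label{eq:norm}
\Gamma^2=1+\frac{G^2+\ell^2}{r^2},\qquad\text{or equivalently}\qquad E^2=W+fp^2 .
\end{equation}
Since $\En=N\Gamma+rHp$ and $\dot r=Np+rH\Gamma$, we have $\En>0$ wherever $\alpha>0$, and
\begin{equation}\label{eq:V}
\En^2=\dot r^2+V(t,r),\qquad V=\alpha\Big(1+\frac{\ell^2}{r^2}\Big)=W-H^2(r^2+\ell^2).
\end{equation}
The advantage of these variables is that $(r,G)$ obeys a planar system which does not contain $H'$, and in which the equation for $G$ does not contain $H$ either.

\begin{lemma}\label{lem:system}
Let $Q=(1-3x)\Gamma-f/\Gamma$. Along every geodesic,
\begin{gather}
\frac{dr}{dt}=f\Big(\frac p\Gamma+\frac{rH}N\Big),\qquad \frac{dG}{dt}=Q,\label{eq:sys}\\
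\frac{dE}{dt}=-HQ,\qquad \frac{d\En}{dt}=H'G.\label{eq:en}
\end{gather}
Moreover, for $t\ge t_1$,
\begin{equation}\label{eq:drift}
|E(t)-E(t_1)|\le 2H(t_1)\max_{[t_1,t]}|G| .
\end{equation}
\end{lemma}

\pf The equation for $r$ restates the definition of $p$. Differentiating $E=f\dot t$ and using (\ref{eq:tdd}) gives the equation for $E$. The Lagrangian is
\[
\tfrac12\big(-f\dot t^2+p^2\big)+\text{angular terms}.
\]
Its derivatives with respect to $\dot t$ and $t$ are $-\En$ and $-H'G\dot t$, which gives the equation for $\En$. Comparing this with $\En=E+HG$ gives $dG/dt=Q$. Finally,
\[
E(t)-E(t_1)=(HG)(t_1)-(HG)(t)+\int_{t_1}^tH'G\,dt,
\]
and $\int_{t_1}^t|H'|\,dt=H(t_1)-H(t)$. This yields (\ref{eq:drift}). \epf

In the Newtonian limit $Q$ becomes $p^2+\ell^2/r^2-m/r$. The equations for $G$ and $E$ are therefore exact one-particle versions of the virial identity and of the Layzer-Irvine energy equation \cite{layzer}. We will often use the following forms of the equation for $r$:
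\begin{equation}\label{eq:N}
\frac{dN}{dt}=\frac m{r^2}\Big(N\frac p\Gamma+rH\Big),\qquad \frac p\Gamma=\frac{G}{(r^2+\ell^2+G^2)^{1/2}}\in(-1,1).
\end{equation}

\begin{lemma}\label{lem:global}
Along every geodesic, $t\to+\infty$.
\end{lemma}

\pf Consider a solution of (\ref{eq:sys}) on $[t_0,T)$ with $T<+\infty$. By (\ref{eq:N}), $N$ increases whenever $N<2mH(T)$. Also $dr/dt\le1+rH(t_0)$. So $r$ stays in a compact subset of $(2m,+\infty)$. Since $|Q|\le\Gamma+1\le C(1+|G|)$, the function $G$ is bounded too. The solution therefore continues past $T$. \epf

\begin{lemma}\label{lem:inside}
If $r\le3m$ for all large $t$, then $G\to-\infty$ and the geodesic is captured.
\end{lemma}

\pf For $x\ge1/3$, using $\Gamma\ge1$, we have
\begin{equation}\label{eq:Qneg}
-Q=(3x-1)\Gamma+\frac{1-2x}\Gamma\ge\frac x\Gamma\ge\frac1{3\Gamma}.
\end{equation}
So $G$ decreases. If it were bounded below, then $\Gamma$ would be bounded and (\ref{eq:Qneg}) would give $dG/dt\le-c$, a contradiction. Hence $G\to-\infty$ and $p/\Gamma\to-1$. By (\ref{eq:N}),
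\[
\frac{dN}{dt}=\frac m{r^2}\big(rH_0-N+o(1)\big).
\]
On $[2m,3m]$ the continuous function $rH_0-N$ has the sign of $r_--r$. Fix $\delta>0$. For large $t$, whenever $|r-r_-|\ge\delta$, the value of $N$ moves towards $N(r_-)$ at a rate bounded away from zero. Hence $r\to r_-$.

Since $r_-<3m$, we eventually have $3x-1\ge c$. Then $d|G|/dt\ge c\Gamma\ge c|G|/(3m)$. So $|G|$ and $\Gamma$ grow at least exponentially in $t$, and the proper time $\int N\Gamma^{-1}dt$ is finite. \epf

The next result enlarges the set of initial data in Proposition \ref{prop:nolan}. The third condition in it holds automatically when $r\le3m$.

\begin{proposition}\label{prop:noreturn}
A geodesic is captured if, at one of its events,
\begin{equation}\label{eq:noreturn}
r\le6m,\qquad\dot r\le0,\qquad(1-3x)\,\dot t^2\le1 .
\end{equation}
\end{proposition}

\pf The third condition says that $Q\le0$. Write
\begin{equation}\label{eq:U}
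Q=-N^3EZ,\qquad Z=E^{-2}-U(r),\qquad U=\frac{1-3x}{f^2}.
\end{equation}
We have $dU/dx=(1-6x)/f^3$, so $U'(r)\ge0$ for $r\le6m$. By (\ref{eq:en}),
\[
\frac{dZ}{dt}=-\frac{2HN^3}{E^2}Z-U'(r)\frac{dr}{dt}.
\]
Hence $Z\ge0$, that is $Q\le0$, persists for as long as $\dot r\le0$.

At a zero of $\dot r$ we have $p=-rH\Gamma/N$, so (\ref{eq:norm}) gives $1+\ell^2/r^2=\alpha\Gamma^2/f$. Thus $\alpha>0$ there. Eliminating $\ell$ from (\ref{eq:rdd}), we obtain at such a point
\[
\ddot r=rNH'\dot t^2+\frac{\alpha\Gamma}{rf}\,Q,
\]
which is negative if $Q\le0$. So $\dot r<0$ just after the given event, and $\dot r$ can have no first later zero. Therefore $\dot r<0$ and $Q\le0$ from then on.

It follows that $G$ is negative and non-increasing while $r$ decreases, so $p/\Gamma$ decreases by (\ref{eq:N}). The function $r/N$ is increasing on $r\ge3m$, so $rH/N$ also decreases along the geodesic while $r\ge3m$. The bracket in (\ref{eq:sys}) is thus negative and decreasing in that range, where $f\ge1/3$. Hence $r$ drops below $3m$ at a finite value of $t$, and Lemma \ref{lem:inside} applies. \epf

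\begin{lemma}\label{lem:outside}
A geodesic that is not captured is future complete and has bounded $\Gamma$. Furthermore, there is $r_1>3m$ such that $r>r_1$ for all large $t$.
\end{lemma}

\pf By Lemma \ref{lem:inside}, $r>3m$ at some time. By Proposition \ref{prop:noreturn}, the geodesic never returns to $r=3m$. From then on $Q>-f/\Gamma$, and so
\[
\frac{d}{dt}E^2<2HN^3<2H .
\]
Thus $E^2\le Ct$ for large $t$, and the proper time $\int fE^{-1}dt$ diverges.

By (\ref{eq:hyp}), $F(3m)-3mH_0^2=(1-27m^2H_0^2)/(9m)>0$. So (\ref{eq:rdd}) provides $r_1>3m$ such that, for large $t$, we have $\ddot r\le-c$ in the strip $3m<r\le r_1$. A complete geodesic cannot remain in this strip. If $\dot r\le0$ at a late event in the strip, then $r$ would decrease thereafter and the geodesic would remain there. Hence it leaves the strip outwards and does not come back.

For $r>r_1$ we have $Q>0$ whenever $E^2\ge(1-3m/r_1)^{-1}$. By (\ref{eq:en}), $E$ is bounded, and so is $\Gamma\le\sqrt3E$. \epf

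\begin{theorem}\label{thm:capture}
For a geodesic of an expanding McVittie spacetime, the following are equivalent.
\begin{itemize}
\item[(a)] It is captured.
\item[(b)] It is future incomplete.
\item[(c)] $\liminf r\le3m$.
\item[(d)] At one of its events, $r<3m$ and $G\,(9m^2+\ell^2+G^2)^{-1/2}<-3\sqrt3\,mH$.
\end{itemize}
In particular, the initial data of captured geodesics form an open set.
\end{theorem}

\pf By definition (a) implies (b) and (c), and Lemma \ref{lem:outside} gives both converses. If (a) holds, then $G\to-\infty$ by Lemma \ref{lem:inside}, and (d) follows because $3\sqrt3\,mH_0<1$.

Suppose that (d) holds. While $r\le3m$, both $G$ and $H$ decrease, so the second inequality of (d) persists. At $r=3m$ this inequality says that $dr/dt<0$. So $r$ never reaches $3m$, and Lemma \ref{lem:inside} gives (a). Openness follows from (d) and continuous dependence on initial data. \epf

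\begin{comments}
Condition (d) does not require $\dot r<0$ or $\alpha>0$. For $\Lambda>0$ the theorem therefore also covers any geodesic that approaches $r_-$ from below, as some radial light rays are known to do \cite{lake,dasilva}. Our definition of capture does not distinguish between the parts of the boundary $\{t=+\infty,\ r=r_-\}$ described in those papers.
\end{comments}

\section{Geodesics that stay outside}

The definitions of Section 1.1 leave room for a fourth kind of geodesic, with $\liminf r<+\infty=\limsup r$. Such motions are called oscillatory in Chazy's classification for the three-body problem \cite{chazy}. They are a real concern when $H_0=0$. By (\ref{eq:en}), the particle gains energy whenever it moves inwards. Nothing in (\ref{eq:hyp}) prevents $H$ from doing nearly all of its decreasing at just those times, and orbits of arbitrarily large size are available at energies below $1$.

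We exclude such motions by comparing $\En$ with the height of the outer potential barrier. Once the particle has turned back, the barrier rises faster than the particle's energy.

\subsection{The outer barrier for $H_0=0$}

Put $r_\ell=\max\{6m,2\ell^2/m\}$. Direct calculation shows that
\begin{equation}\label{eq:far}
0<rF\le x,\qquad (F/r)'<0,\qquad W<1\qquad\text{for }r\ge r_\ell .
\end{equation}
Let $H_0=0$. For large $t$ there is then a unique $R(t)>r_\ell$ with $F(R)=RH^2$. The function $R$ is $C^1$ and increases to $+\infty$. Since $\partial_rV=2(F-rH^2)$, the potential $V(t,\cdot)$ is strictly increasing on $[r_\ell,R]$ and has a critical point at $R$. On this interval $r^2H^2\le rF\le x$, so
\begin{equation}\label{eq:Vbounds}
0<1-3x\le\alpha\le V<1\qquad\text{for }r_\ell\le r\le R(t).
\end{equation}
The height of the barrier is $B(t)=V(t,R(t))^{1/2}<1$.

Next we locate the zeros of $Q$. For $r>3m$, (\ref{eq:norm}) gives
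\begin{equation}\label{eq:Qj}
Q=\frac{1-3x}{r^2\Gamma}\big(G^2+\ell^2-j(r)\big),\qquad j(r)=\frac{mr^2}{r-3m}.
\end{equation}
The function $j$ decreases on $(3m,6m]$ and increases to $+\infty$ on $[6m,+\infty)$. For $r\ge r_\ell$ define
\begin{equation}\label{eq:Gc}
G_c(r)=-\big(j(r)-\ell^2\big)^{1/2}=-\Big(\frac{r^3F}{1-3x}\Big)^{1/2},
\end{equation}
which is smooth and decreases to $-\infty$. At $G=G_c(r)$ we have $\Gamma^2=f/(1-3x)$, and so $p/\Gamma=-(rF)^{1/2}/N$. Since $p/\Gamma$ increases with $G$, (\ref{eq:sys}) shows that
\begin{equation}\label{eq:outward}
r\ge R\ \text{ and }\ G>G_c(r)\quad\Longrightarrow\quad\frac{dr}{dt}>N\big(rH-(rF)^{1/2}\big)\ge0 .
\end{equation}

\begin{lemma}\label{lem:gap}
Let $H_0=0$. Along any geodesic, for large $t$,
\begin{equation}\label{eq:gap}
\frac d{dt}(B-\En)=-H'\,\big(G-G_c(R)\big).
\end{equation}
\end{lemma}

\pf At $r=R$ we have $\alpha=f-RF=(1-3m/R)(1+\ell^2/R^2)$. Hence $B=(1-3m/R)^{1/2}(1+\ell^2/R^2)$. As $\partial_rV$ vanishes at $R$,
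\[
B'=\frac{\partial_tV}{2B}=-\frac{HH'(R^2+\ell^2)}B=-\frac{H'HR^2}{(1-3m/R)^{1/2}}=H'G_c(R).
\]
The last step uses (\ref{eq:Gc}) and $F(R)=RH^2$. Now subtract the equation for $\En$ in (\ref{eq:en}). \epf

\begin{lemma}\label{lem:Phi}
Let $H_0=0$, and consider a geodesic that is not captured and has $\liminf r<+\infty$. There is $t_1$ such that, for all $t\ge t_1$:
\begin{itemize}
\item[(a)] if $r\le R$, then $G>G_c(R)$;
\item[(b)] if $r\ge R$, then $\dot r>0$.
\end{itemize}
\end{lemma}

\pf Let $\bar r=\max\{r,R\}$ and $\Phi=G-G_c(\bar r)$. These are locally Lipschitz functions of $t$. By (\ref{eq:outward}), it is enough to show that $\Phi>0$ for all large $t$.

Take $r_1$ from Lemma \ref{lem:outside}. For large $t$ we have $r>r_1$ and $j(R)\ge j(r_1)$. The monotonicity properties of $j$ then give
\begin{equation}\label{eq:jj}
j(r)\le j(\bar r).
\end{equation}
Also $|G|\le r\Gamma$ is bounded along some sequence of times tending to $+\infty$, while $G_c(\bar r)\to-\infty$. We can therefore choose $t_1$ such that $\Phi(t_1)>0$, and such that $r>r_1$ and (\ref{eq:jj}) hold on $[t_1,+\infty)$.

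Let $[t_1,T)$ be the largest interval on which $\Phi>0$. On it, $r$ increases whenever $r\ge R$, by (\ref{eq:outward}). Since $R$ also increases, both $\bar r$ and $-G_c(\bar r)$ are non-decreasing. From (\ref{eq:Qj}) and (\ref{eq:jj}) we obtain, almost everywhere on $[t_1,T)$,
\[
\frac{d\Phi}{dt}\ge Q\ge\frac{1-3x}{r^2\Gamma}\big(G^2-G_c(\bar r)^2\big)=\frac{1-3x}{r^2\Gamma}\big(G+G_c(\bar r)\big)\,\Phi .
\]
The coefficient of $\Phi$ is continuous on $[t_1,+\infty)$. By Gronwall's inequality, $\Phi$ cannot reach zero at a finite time. So $T=+\infty$. \epf

\begin{proposition}\label{prop:noosc}
Let $H_0=0$. A geodesic with $\liminf r<+\infty$ has bounded $r$.
\end{proposition}

\pf Suppose that $r$ is unbounded. Then the geodesic is not captured, and Lemma \ref{lem:Phi} applies. Moreover $r$ has a local maximum at some $t_2>t_1$ with $r(t_2)>r_\ell$. By part (b) of that lemma, $r(t_2)<R(t_2)$. So $\En^2=V<B^2$ at $t_2$, and
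\[
\delta:=B(t_2)-\En(t_2)>0 .
\]
By part (a) and (\ref{eq:gap}), $B-\En$ increases for as long as $r\le R$. On the other hand, at an event with $r=R$ we have $\alpha>0$, hence $\En>0$, and then $\En\ge B$ by (\ref{eq:V}). It follows that
\[
r<R\quad\text{and}\quad\En\le B-\delta<1-\delta\qquad\text{for all }t\ge t_2 .
\]
Whenever $t\ge t_2$ and $r\ge r_\ell$, (\ref{eq:V}) and (\ref{eq:Vbounds}) now give
\[
(1-3m/r)^{1/2}\le\En<1-\delta .
\]
This bounds $r$, which is a contradiction. \epf

\subsection{The classification}

\begin{theorem}\label{thm:class}
Every geodesic of an expanding McVittie spacetime is of exactly one of the three types: captured, bound or escaping. Bound and escaping geodesics are future complete.

Along a bound geodesic, $\En$ has a finite limit $\En_\infty$. Every sequence $t_n\to+\infty$ has a subsequence along which $(r,G)(t_n+\cdot\,)$ converges, locally uniformly on $\mathbb R$, to the radial motion of a timelike geodesic of the Schwarzschild(-de Sitter) metric with $H\equiv H_0$. This limit has energy $\En_\infty$ and angular momentum $\ell$, and stays for all time in a compact subset of $\{r>3m\}$.
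\end{theorem}

\pf The three types are mutually exclusive. Consider a geodesic that is not captured. By Lemma \ref{lem:outside} it is complete and has $\liminf r>3m$. So it is bound if $r$ is bounded.

Suppose that $r$ is unbounded. If $H_0=0$, the geodesic escapes by Proposition \ref{prop:noosc}. If $H_0>0$, then $dr/dt\ge N(rH_0-N)\ge N$ for $r\ge2/H_0$, and again it escapes.

On a bound geodesic $\Gamma$ is bounded, so $(r,G)$ eventually lies in a compact subset of $(3m,+\infty)\times\mathbb R$. Then $d\En/dt=H'G$ is integrable, and $\En$ converges. By (\ref{eq:sys}) the translates are uniformly Lipschitz, so the Arzel\`a-Ascoli theorem gives a convergent subsequence. The system (\ref{eq:sys}) depends on $t$ only through $H$. Passing to the limit in its integral form shows that the limit solves the system with $H\equiv H_0$. Its energy is $\En_\infty$ by continuity. \epf

\section{Escape to infinity}

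Captured geodesics exist in every expanding McVittie spacetime, but escaping ones need not. Fix $t_0>0$ and set
\[
\sigma(t)=1+\int_{t_0}^t\frac{du}{a(u)^2},\qquad\sigma_\infty=\lim_{t\to+\infty}\sigma(t).
\]
Define
\begin{equation}\label{eq:I}
I=\begin{cases}\displaystyle\int_{t_0}^{+\infty}\frac{\sigma_\infty-\sigma}{a}\,dt&\text{if }\sigma_\infty<+\infty,\\[3ex]
\displaystyle\int_{t_0}^{+\infty}\frac{dt}{a\sigma^2}&\text{if }\sigma_\infty=+\infty.\end{cases}
\end{equation}
Changing $t_0$, or the normalisation of $a$, changes $\sigma$ by an increasing affine map. So it does not affect whether $I$ is finite.

\begin{theorem}\label{thm:escape}
If $I=+\infty$, then no geodesic escapes. If $I<+\infty$, then for every $\ell$ and every initial time there is a non-empty open set of data $(r,G)$ whose geodesics escape.
\end{theorem}

For the proof we use McVittie's comoving radius $\rho>m/(2a)$, defined by
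\[
r=a\rho\psi^2,\qquad\psi=1+\frac m{2a\rho}\in(1,2),
\]
together with the momentum $\Pi=G/\rho=a\psi^2p$.

\begin{lemma}\label{lem:comoving}
Along every geodesic,
\begin{equation}\label{eq:comoving}
\frac{d\rho}{dt}=A_1\frac{\Pi}{a^2},\qquad\frac{d\Pi}{dt}=-\frac{A_2}{a\rho^2}.
\end{equation}
Where $r\ge r_\ell$ and $\Gamma\le\Gamma_1$, the coefficients $A_1,A_2$ lie between positive constants that depend only on $m$ and $\Gamma_1$.
\end{lemma}

\pf We have $N=(2-\psi)/\psi$, $1-N=\psi x$ and $d\log r=N\,d\log(a\rho)$. Hence (\ref{eq:sys}) gives $d\log\rho/dt=Np/(r\Gamma)$, and then $d\Pi/dt=(Q-Np^2/\Gamma)/\rho$. Using (\ref{eq:norm}) we obtain (\ref{eq:comoving}) with
\[
A_1=\frac N{\psi^4\Gamma},\qquad A_2=\frac m{\psi^2\Gamma}\Big(1+(3-\psi)p^2-(1-3x)\frac{\ell^2}{mr}\Big).
\]
For $r\ge r_\ell$ we have $N^2\ge2/3$, and the last bracket lies between $1/2$ and $2\Gamma^2$. \epf

If $A_1$ and $A_2$ were constant, (\ref{eq:comoving}) would be the singular Emden-Fowler equation $d^2\rho/d\sigma^2=-c\,a/\rho^2$. Integral tests for positive solutions of such equations are classical \cite{taliaferro,tanigawa}, and the argument below follows their pattern.

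\medskip
\noindent\textbf{Proof of Theorem \ref{thm:escape}:} Suppose that some geodesic escapes. By Lemma \ref{lem:outside}, the bounds of Lemma \ref{lem:comoving} hold from some time on, which we may take to be $t_0$. Then $\Pi$ decreases, and so $\rho\le C\sigma$.

Let $\sigma_\infty=+\infty$. If $\Pi$ were ever negative, we would have $d\rho/d\sigma\le-c$ thereafter, contradicting $\rho>0$. So $\Pi\ge0$, which forces $\int a^{-1}\rho^{-2}dt<+\infty$. Since $\rho\le C\sigma$, we conclude that $I<+\infty$.

Let $\sigma_\infty<+\infty$. Then $\rho\le C$, so $d\Pi/dt\le-c/a$, and
\[
\frac{d\rho}{dt}\le\frac1{a^2}\Big(C-c\int_{t_0}^t\frac{du}{a(u)}\Big).
\]
By Tonelli's theorem,
\begin{equation}\label{eq:tonelli}
\int_{t_0}^{+\infty}\frac1{a(t)^2}\int_{t_0}^t\frac{du}{a(u)}\,dt=I .
\end{equation}
Positivity of $\rho$ again gives $I<+\infty$.

Conversely, suppose that $I<+\infty$. Let $t_0$ be the initial time and normalise $a(t_0)=1$. Take $\Pi(t_0)\in(1/2,1)$ and $\rho(t_0)=\rho_0>2r_\ell$. Then $E(t_0)<\Gamma(t_0)<2$. For $r\ge6m$ and $E=2$ we have $Q\ge\Gamma/2-1/\Gamma>0$. So $E<2$ and $\Gamma<3$ for as long as $r\ge r_\ell$. Since $r\ge a\rho\ge\rho$, Lemma \ref{lem:comoving} applies while $\rho\ge\rho_0/2$, with constants independent of $\rho_0$.

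If $\sigma_\infty=+\infty$, then $\rho\ge\rho_0+c(\sigma-1)$ while $\Pi\ge1/4$. During this time $\Pi$ decreases by at most
\[
C\int_{t_0}^{+\infty}\frac{dt}{a\,(\rho_0+c(\sigma-1))^2}.
\]
This tends to zero as $\rho_0\to+\infty$, by dominated convergence. For large $\rho_0$, therefore, $\Pi>1/4$ and $\rho\ge\rho_0$ for all time.

If $\sigma_\infty<+\infty$, then $\Pi\ge-C\rho_0^{-2}\int_{t_0}^ta^{-1}du$ while $\rho\ge\rho_0/2$. By (\ref{eq:tonelli}), $\rho\ge\rho_0-C\rho_0^{-2}I$ during this time. For large $\rho_0$, therefore, $\rho>\rho_0/2$ for all time.

In both cases $r\ge a\rho_0/2\to+\infty$. \epf

\begin{corollary}\label{cor:I}
\begin{itemize}
\item[(a)] If $\Lambda>0$, then $I<+\infty$.
\item[(b)] If $\Lambda=0$ and $0\le P_0\le\mu_0$ for all large $t$, then $I=+\infty$.
\item[(c)] If $\Lambda=0$ and $P_0=\omega\mu_0$ with constant $\omega>-1$, then $I=+\infty$ if and only if $0\le\omega\le1$.
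\end{itemize}
\end{corollary}

\pf Part (a) holds because $a$ grows at least exponentially.

In (b), (\ref{eq:matter}) gives $3/2\le-H'/H^2\le3$. Since $H'/H^2=d\log H/d\log a$, we have $ca^{-3}\le H\le Ca^{-3/2}$ for large $t$. Hence
\[
ca^{-3/2}\le\frac{d\sigma}{da}=\frac1{a^3H}\le C .
\]
If $\sigma_\infty<+\infty$, then $\sigma_\infty-\sigma\ge ca^{-1/2}$, and so
\[
I=\int(\sigma_\infty-\sigma)\,a\,d\sigma\ge c\int^{+\infty}\frac{da}a=+\infty .
\]
If $\sigma_\infty=+\infty$, then $\sigma\le Ca$, and so
\[
I=\int\frac{a}{\sigma^2}\,d\sigma\ge c\int^{+\infty}\frac{d\sigma}\sigma=+\infty .
\]

In (c), after a translation of $t$, we have $a\propto t^n$ with $n=2/(3+3\omega)$. If $\omega<0$, then $n>2/3$ and the integrand of $I$ is of order $t^{1-3n}$. If $\omega>1$, then $n<1/3$ and it is of order $t^{3n-2}$. Both are integrable. The remaining values of $\omega$ are covered by (b). \epf

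\begin{comments}
For dust, part (b) is reminiscent of secondary infall, in which every shell around a mass excess in an Einstein-de Sitter universe eventually turns around \cite{gunn}. There the cosmic matter itself collapses. In McVittie's spacetime the density stays homogeneous and every fluid element, having constant $\rho$, goes out to $r=+\infty$. Even so, no freely falling particle does, however fast it is launched.
\end{comments}

\section{When falling in cannot be avoided}

When $I=+\infty$, a freely falling observer can stay out of the black hole only by being bound. This requires angular momentum. Part (a) of the next lemma was obtained in \cite{nolan14} under additional assumptions on the background. We include a short proof under (\ref{eq:hyp}).

\begin{lemma}\label{lem:bound}
Let $H_0=0$.
\begin{itemize}
\item[(a)] For each $\ell>2\sqrt3\,m$ there are bound geodesics.
\item[(b)] For $\ell<2\sqrt3\,m$ there are none.
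\item[(c)] For $\ell=2\sqrt3\,m$ there are none, provided that $H'+H^2\le0$ for all large $t$.
\end{itemize}
\end{lemma}

\pf The quadratic $r^4F=mr^2-\ell^2r+3m\ell^2$ has discriminant $\ell^2(\ell^2-12m^2)$.

(a) Its larger root $r_c>6m$ is a strict local minimum of $W$. By (\ref{eq:norm}), $(r_c,0)$ is a strict local minimum of $E$ as a function of $(r,G)$. Choose a closed disc $D\subset\{r>3m\}$ centred there, with $E\ge E(r_c,0)+\delta$ on its boundary for some $\delta>0$. Start a geodesic at the centre, at a time $t_1$ with $2H(t_1)\max_D|G|<\delta$. By (\ref{eq:drift}) it never leaves $D$.

(b) Here $F>0$. On a bound geodesic, (\ref{eq:rdd}) would give $\ddot r\le-c$ for all large $t$. This is impossible, since the geodesic is complete.

(c) Here $F\ge0$. Also $N\dot t^2=\Gamma^2/N\ge1+x$. So for large $t$,
\[
\ddot r\le r(H'+H^2)+mH'\le mH'<0 .
\]
On a bound geodesic, $r$ is then a bounded concave function on an infinite interval of proper time, and so $\dot r\to0$. Moreover $ds/dt=N/\Gamma\ge c$, so $d\dot r/dt\le cmH'$. Integrating from $t$ to $+\infty$ gives $\dot r\ge cmH$, and therefore $dr/dt\ge c^2mH$. Since $a\to+\infty$, this contradicts the boundedness of $r$. \epf

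\begin{theorem}\label{thm:all}
\begin{itemize}
\item[(a)] In an expanding McVittie spacetime, fix $\ell<2\sqrt3\,m$. Every geodesic with angular momentum $\ell$ is captured if and only if $I=+\infty$.
\item[(b)] Suppose that $\Lambda=0$ and that $0\le P_0\le\mu_0$ for all large $t$. Then $r$ is bounded along every geodesic. Every geodesic with angular momentum $\ell$ is captured if and only if $\ell\le2\sqrt3\,m$.
\end{itemize}
\end{theorem}

\pf If $I<+\infty$, Theorem \ref{thm:escape} gives escaping geodesics for each $\ell$. If $I=+\infty$, then $H_0=0$ by Corollary \ref{cor:I}(a). In that case every geodesic is captured or bound, by Theorems \ref{thm:class} and \ref{thm:escape}. Lemma \ref{lem:bound}(b) completes the proof of (a).

In (b), we have $I=+\infty$ by Corollary \ref{cor:I}(b), and $H'\le-\frac32H^2$ for large $t$. So every geodesic is captured or bound, and all three parts of Lemma \ref{lem:bound} apply. \epf

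By Corollary \ref{cor:I}(c), the range of pressures in (b) cannot be widened at either end. For observers who start far away, we can also decide between capture and bound motion when $\ell>2\sqrt3\,m$. The dividing value is that of the marginally bound Schwarzschild orbit.

\begin{proposition}\label{prop:4m}
Suppose that $I=+\infty$. Fix $t_0>0$, $\Gamma_0>1$ and $\ell\ne4m$. There is $r_0$ such that every geodesic with angular momentum $\ell$, $r(t_0)\ge r_0$ and $\Gamma(t_0)\le\Gamma_0$ is captured if $\ell<4m$, and is bound if $\ell>4m$.
\end{proposition}

\pf As above, $H_0=0$ and every geodesic is captured or bound. Since $dr/dt>-1$, a radius $r_*<r_0$ cannot be reached before the time $t_0+r_0-r_*$.

Let $\ell>4m$. For $r\ge4m$ we have $U\ge1$ and $2N^3\ge1/\sqrt2$. By (\ref{eq:en}) and (\ref{eq:U}),
\[
\frac d{dt}(E^2-1)=-2HN^3(UE^2-1)\le-2HN^3(E^2-1).
\]
So, for as long as $r\ge4m$,
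\[
E^2-1\le\Gamma_0^2\,\big(a(t_0)/a(t)\big)^{1/\sqrt2}.
\]
To reach $r=4m$ the geodesic needs $E^2\ge W(4m)=\frac12+\ell^2/(32m^2)>1$. For large $r_0$ this is impossible, so the geodesic is bound.

Let $\ell<4m$. By Lemma \ref{lem:bound}(b) we may assume that $\ell\ge2\sqrt3\,m$. The quadratic $r^3(W-1)=-2mr^2+\ell^2r-2m\ell^2$ has no real root, so $W<1$ everywhere. Let $E_*<1$ be the maximum of $W^{1/2}$ on the compact set $\{F\le0\}$.

We claim that $\lim E\le E_*$ on any bound geodesic. Indeed $E\to\En_\infty$, because $HG\to0$. Apply Theorem \ref{thm:class} to a sequence with $r(t_n)\to\liminf r$. On the limiting Schwarzschild geodesic, $r$ has a minimum at $t=0$. There $\dot r=0$ and $\ddot r=-F\ge0$, so $\En_\infty^2=W\le E_*^2$. This proves the claim.

Choose $r_*>3m$ with $N(r_*)>E_*$, and suppose that a geodesic with $r(t_0)\ge r_0>r_*$ is bound. Since $E\ge N(r)$, there is a last time $t_*$ at which $E=N(r_*)$, and $t_*\ge t_0+r_0-r_*$. After this time $E<N(r_*)$, and so $r<r_*$. Also $r>3m$, by Proposition \ref{prop:noreturn}. Hence $|G|\le rE/N\le\sqrt3\,r_*$ for $t\ge t_*$, and (\ref{eq:drift}) gives
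\[
N(r_*)-E_*\le2\sqrt3\,r_*\,H(t_0+r_0-r_*).
\]
This fails for large $r_0$, so the geodesic is captured. \epf

\section{Conclusions}

The theorem of \cite{nolan25} shows that some observers fall into a McVittie black hole. Theorems \ref{thm:capture} and \ref{thm:class} account for all freely falling observers. The only way to run out of proper time is to reach the horizon. An observer who avoids it either approaches bound vacuum motion or recedes to infinity. No expansion history allowed by (\ref{eq:hyp}) can drive an orbit into ever larger excursions and returns. The mechanism is the identity (\ref{eq:gap}) together with the sign $H'<0$, which by (\ref{eq:matter}) is the energy condition $\mu_0+P_0>0$.

Whether escape is possible is decided by the background alone, since $m$ does not appear in (\ref{eq:I}). With a positive cosmological constant, one can always get away. With $\Lambda=0$ and ordinary matter, one cannot do so in free fall, however small the mass. In particular, every radial timelike geodesic then ends on the horizon. This is quite unlike Schwarzschild spacetime, even though the metric tends to the Schwarzschild metric at each fixed $r$.

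We have not described the boundary of the set of captured initial data for general $\ell$ and $H$, and Proposition \ref{prop:4m} leaves out the value $\ell=4m$. Nor have we addressed what happens to an observer at the horizon, which is studied in \cite{kaloper,nolan25,li}. Our results do widen the reach of that question. For $\Lambda=0$ and a linear equation of state, it is shown in \cite{nolan25} that some tidal forces diverge along radial timelike geodesics running into the horizon. When $0\le\omega\le1$, Theorem \ref{thm:all} shows that every radial observer in free fall meets this divergence.

\end{document}
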